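\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{hypo}[thm]{Hypothesis}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\delta_H}
\newcommand{\ddH}{\vec{\delta}_H}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hausdorff Distance Under Rigid Motions:\\ A Tight Conditional Lower Bound via Periodic Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

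\begin{document}
\maketitle

\begin{abstract}
The Hausdorff distance under rigid motions measures how well one point set can be aligned with another by rotating and translating it. For two sets of $n$ points in the plane, the fastest known exact algorithm dates from 1993 and takes time $\tOh(n^5)$~\cite{CGH97}. It enumerates the vertices of an arrangement in the space of motions. This arrangement can have size $\Omega(n^5)$, but it has remained open whether an algorithm can avoid it.

We show that the exponent $5$ is optimal: the problem requires time $n^{5-o(1)}$ under the Strong Exponential Time Hypothesis, and even under a weaker hypothesis on CNF formulas of polynomial size. Our bound is tight for the directed and the undirected distance, and for every polynomial relation between the sizes of the two sets. In every fixed dimension $d\ge 2$, the same construction gives a lower bound of $n^{d(d+3)/2-o(1)}$.
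\end{abstract}

\section{Introduction}

\paragraph{Hausdorff distance.}
Shapes are often given as finite point sets, such as the edge pixels of an image or the atoms of a molecule. A standard way to compare two such sets $A$ and $B$ is the Hausdorff distance~\cite{HKR93}. The \emph{directed} distance from $A$ to $B$ is the smallest $\delta$ such that the balls of radius $\delta$ around the points of $B$ cover $A$. It is the natural measure when $A$ is a pattern that we want to find in a scene $B$. The \emph{undirected} distance is the larger of the two directed distances. In the plane, both can be computed in near-linear time using Voronoi diagrams.

\paragraph{Hausdorff distance under rigid motions.}
Usually neither the position nor the orientation of a pattern is known in advance. One therefore minimizes the distance over all \emph{rigid motions} of $A$, that is, over all combinations of a rotation and a translation. This makes the problem far more expensive.

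Let $m=|A|$ and $n=|B|$. In the plane, Huttenlocher, Kedem, and Kleinberg~\cite{HKK92} solved the problem in time\footnote{The notation $\tOh(\cdot)$ suppresses logarithmic factors.} $\tOh((m+n)^6)$. In 1993, Chew, Goodrich, Huttenlocher, Kedem, Kleinberg, and Kravets~\cite{CGH97} improved this to $\tOh(m^3n^2)$ for the directed and $\tOh(m^2n^2(m+n))$ for the undirected distance. To our knowledge these exponents have not been improved since. Faster algorithms are known only for approximate solutions, see, e.g.,~\cite{GMO99}.

Rucklidge~\cite{Ruc96} showed that for $m=n$ the set of feasible motions can have combinatorial complexity $\Omega(n^5)$. This does not bound the running time, since an algorithm only needs to find one feasible motion. Indeed, for translations in the $L_\infty$ norm there is a cubic bound of the same kind, and yet the problem can be solved in near-quadratic time~\cite{CK92}. We are not aware of any superquadratic conditional lower bound for the planar Hausdorff distance under rigid motions.

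\paragraph{Our contribution.}
We show that the algorithm of Chew et al.\ is optimal up to lower-order factors. We assume the CNF-SAT Hypothesis, which states that satisfiability of polynomial-size CNF formulas on $\nu$ variables requires time $2^{(1-o(1))\nu}$. It is implied by the Strong Exponential Time Hypothesis (SETH); see Section~\ref{sec:hyp}.

\begin{thm}\label{thm:plane}
Assume the CNF-SAT Hypothesis, and let $\alpha,\eps>0$. For planar point sets of sizes $m$ and $n=\Theta(m^\alpha)$, the directed Hausdorff distance under rigid motions cannot be computed in time $\Oh((m^3n^2)^{1-\eps})$, and the undirected one cannot be computed in time $\Oh((m^2n^2(m+n))^{1-\eps})$. In particular, for $m=n$ both require time $n^{5-o(1)}$.
\end{thm}

Our construction works in any dimension, and we prove it in that generality. Throughout the paper,
\[ k := d(d+1)/2 \]
denotes the number of degrees of freedom of a rigid motion of $\RR^d$.

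\begin{thm}\label{thm:general}
Assume the CNF-SAT Hypothesis, and let $d\ge2$ and $\alpha,\eps>0$. Given $A,B\subset\RR^d$ of sizes $m$ and $n=\Theta(m^\alpha)$ and a threshold $\delta$, no algorithm decides in time $\Oh((m^kn^d)^{1-\eps})$ whether the Hausdorff distance under rigid motions is at most $\delta$. This holds for the directed and the undirected distance, with or without reflections, and even if all input numbers are integers with $\Oh(\log m)$ bits.
\end{thm}

For $m=n$ the exponent is $d(d+3)/2$, which is $9$ in three dimensions. For $d\ge3$ we do not know a matching algorithm.

\subsection{Technical Overview}

In this overview we restrict ourselves to the plane.

\paragraph{The previous algorithm.}
Fix a threshold $\delta$. For each point of $A$, consider the region of motions that bring it within distance $\delta$ of $B$. The task is to decide whether these $m$ regions in the three-dimensional space of motions have a common point. A vertex of their intersection is determined by at most three points of $A$, and Chew et al.\ show that every triple gives rise to $\Oh(n^2)$ candidates. This explains the bound $m^3n^2$.

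\paragraph{Intuition.}
We start from the idea with which Bringmann, Künnemann, and Nusser~\cite{BKN19} proved that the discrete Fréchet distance under translation requires time $n^{4-o(1)}$. They let every coordinate of the translation encode \emph{two} choices, as a coarse and a fine digit. One input curve reads the coarse digit and the other reads the fine digit, so curves of length about $N$ can address $N^2$ values per coordinate. One gadget confines the translation to the intended range, and gadgets placed far apart express a conjunction.

We want five digits in three coordinates: three fine digits with about $M$ values each, read by $A$, and two coarse digits with about $N$ values each, read by $B$. There are two obstacles.

First, the reduction in~\cite{BKN19} checks a constraint with an OR gadget, in which the traversal of the curves selects one of many equality tests. Point sets offer no traversal. A single point of $A$ can only \emph{exclude} motions, and at the scale of the fine digits it excludes a thin slab. We must therefore cover all unsatisfying assignments by about $M$ slabs for each value of the coarse digits.

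Second, a point of $A$ excludes a thin slab only while it lies in a narrow passage between two disks of $B$. The union of $N$ disks has only $\Oh(N)$ such passages, while the coarse digits take $N^2$ values.

\emph{Ingredient 1: Periodic tests.}
We encode blocks of variables as residues of the coordinates of the motion modulo distinct primes. A short clause involves few primes. By the Chinese remainder theorem, the assignments that violate it can be described by conditions $\ell(w)\equiv r \pmod q$, where $w$ is the motion and $\ell$ is a single linear form. The modulus and the coefficients of $\ell$ are subpolynomial in $M$ and $N$. Such a condition describes a periodic family of parallel slabs, which overcomes the first obstacle.

\emph{Ingredient 2: Levers.}
We place all gadgets near the vertical axis, at heights $Rp$ for small integers $p$ and a huge number $R$. A rotation by an angle of order $1/R$ acts on each gadget like a horizontal shift. After rescaling, a motion with parameters $(x_0,x_1,y)$ shifts the gadget with \emph{lever} $p$ by $(x_0+px_1,\,y)$.

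We write $x_i=z_i+Lu_i$ with a coarse digit $u_i$ and a fine digit $z_i$. The gadget then moves close to the horizontal position $jL$, where $j=u_0+pu_1$. There are $N^2$ pairs $(u_0,u_1)$, but since $p$ is small, $j$ takes only about $N$ values. So one row of about $N$ passages serves all coarse digits, which overcomes the second obstacle.

\emph{Ingredient 3: Tilted passages.}
At position $jL$ we place two almost touching disks. The slope of the passage between them determines the linear form that is tested. Its height accounts for the contribution of the coarse digits, modulo $q$. In $A$ we place a vertical column of about $M$ points with spacing $q$. One of these points falls into the passage exactly when $\ell(w)\equiv r\pmod q$.

\paragraph{Origin of the ideas.}
Besides the framework of~\cite{BKN19}, we borrow from several sources. Encoding an assignment by residues modulo primes goes back to Stockmeyer and Meyer~\cite{SM73}. Rows of disks that face each other across a narrow gap appear in the combinatorial constructions of Rucklidge~\cite{Ruc96}. Bringmann and Nusser~\cite{BN21} use very small translations to linearize the Euclidean distance, and auxiliary points to handle the undirected distance. The reduction of clause width is due to Schuler~\cite{Sch05}.

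\subsection{Further related work}

\paragraph{On translations.}
Without rotations, the planar Hausdorff distance can be minimized in time $\tOh(mn(m+n))$~\cite{HKS93}, and in time $\tOh(mn)$ in the $L_1$ and $L_\infty$ norms~\cite{CK92}. Bringmann and Nusser~\cite{BN21} prove an $(mn)^{1-o(1)}$ lower bound from the Orthogonal Vectors Hypothesis, and a quadratic bound from 3SUM when one set has constant size. For the $L_\infty$ norm in higher dimensions, see Chan~\cite{Cha23} and Angrick et al.~\cite{ABGK26}.

\paragraph{On rotations.}
For polygon containment with rotations, Barequet and Har-Peled~\cite{BH01} give a quadratic lower bound from 3SUM. Künnemann and Nusser~\cite{KN22} give a cubic bound from 5SUM when scaling is also allowed. In the latter reduction, every degree of freedom selects one summand.

\paragraph{On hardness assumptions.}
The 3SUM Hypothesis was recently refuted by Alman and Vassilevska Williams~\cite{AV26}, and the Hyperclique Hypothesis has been refuted as well~\cite{CIMY26,Fis26b}. Fischer~\cite{Fis26a} restores several geometric lower bounds from a hypothesis on detecting arithmetic progressions. We use none of these assumptions.

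\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the hypothesis. Section~\ref{sec:tests} introduces an intermediate problem on periodic tests, derives both theorems from three lemmas, and proves the two of them that concern formulas. Section~\ref{sec:geometry} proves the third lemma, which is the geometric construction.

\section{Preliminaries}\label{sec:prelim}

The dimension $d\ge2$ is a constant. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $L_1$ norm, and $\|\cdot\|$ for the operator norm. Standard basis vectors are denoted by $e_1,e_2,\dots$.

\subsection{Distances, Motions, and Twists}

For finite sets $A,B\subset\RR^d$, let
\[ \ddH(A,B):=\max_{P\in A}\min_{C\in B}|P-C|, \qquad \dH(A,B):=\max\{\ddH(A,B),\ddH(B,A)\}. \]
An \emph{isometry} is a map $g(P)=QP+\tau$ with an orthogonal matrix $Q$. It is a \emph{rigid motion} if $\det Q=1$. The directed and undirected \emph{Hausdorff distances under rigid motions} are the minima of $\ddH(g(A),B)$ and $\dH(g(A),B)$ over all rigid motions $g$.

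We view $\RR^d$ as $\RR\times\RR^{d-1}$ and describe infinitesimal motions as follows. A \emph{twist} is a triple $w=(x,y,\Omega)$, where $x=(x_0,\dots,x_{d-1})\in\RR^d$, $y\in\RR^{d-1}$, and $\Omega$ is a skew-symmetric $(d-1)\times(d-1)$ matrix. Twists form a vector space of dimension $k$. For a \emph{lever} $p\in\ZZ^{d-1}$, define
\[ X_p(w):=x_0+\sum_{i=1}^{d-1}p_ix_i\in\RR, \qquad Y_p(w):=y+\Omega p\in\RR^{d-1}. \]
In the plane we have $\Omega=0$, and $p$ and $y$ are scalars. The reader may wish to keep this case in mind.

\subsection{Hardness Assumptions}\label{sec:hyp}

\begin{hypo}[CNF-SAT Hypothesis]
For every $\eps>0$ there is a constant $c$ such that satisfiability of CNF formulas with $\nu$ variables and at most $\nu^c$ clauses cannot be decided in time $\Oh(2^{(1-\eps)\nu})$.
\end{hypo}

SETH~\cite{IP01} makes the same claim for formulas in which every clause has at most $c$ literals. Such a formula has $\Oh(\nu^c)$ distinct clauses, so SETH implies the CNF-SAT Hypothesis. Our reduction is deterministic. It therefore also excludes randomized algorithms if the hypothesis is assumed for them.

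\section{Reduction to Periodic Tests}\label{sec:tests}

A \emph{probe} is a triple $(p,a,v)\in\ZZ^{d-1}\times\ZZ\times\ZZ^{d-1}$ with nonnegative entries. Its \emph{value} at a twist $w$ is
\[ \ell(w):=a\,X_p(w)+\ip{v}{Y_p(w)}, \]
which is linear in $w$. A \emph{unit probe} is one with $p\in\{0,e_1,\dots,e_{d-1}\}$, $a\in\{0,1\}$, and $v\in\{e_1,\dots,e_{d-1}\}$.

A \emph{test} consists of a probe with $v\ne0$ and two integers $0\le r<q$. A twist $w$ \emph{fails} the test if $\ell(w)$ is at distance at most $1/2$ from the set $r+q\ZZ$, and otherwise it \emph{passes}. An integer twist thus fails if and only if $\ell(w)\equiv r\pmod q$.

\begin{problem}[Periodic Test Avoidance]
We are given integers $D\ge2$ and $M,N\ge1$ and at most $D$ tests, in each of which $1+|p|_1$, $a$, $|v|_1$, and $q$ are at most $D$. We have to distinguish between the following two cases.
\begin{itemize}[itemsep=1pt,topsep=3pt]
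\item YES: Some integer twist passes all tests, with the entries of $x$ at most $DMN$ and the entries of $y$ and $\Omega$ at most $DM$ in absolute value.
\item NO: Every real twist fails at least one test.
\end{itemize}
\end{problem}

Our reduction has three steps. The first makes all clauses short. It is due to Schuler~\cite{Sch05} (see also~\cite{CIP06}), and we recall its proof in Section~\ref{sec:width}.

\begin{lem}\label{lem:width}
Given a CNF formula $\varphi$ with $\nu$ variables and $\mu$ clauses and an integer $b\ge1$, we can list at most $(\mu+\nu+1)^{\nu/b}$ CNF formulas such that $\varphi$ is satisfiable if and only if one of them is. Each has at most $\nu$ variables and $\mu$ clauses, has at most $b$ literals per clause, and is produced in polynomial time.
\end{lem}

The second step, proved in Section~\ref{sec:crt}, turns short clauses into tests.

\begin{lem}\label{lem:crt}
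Fix $c$ and let $\nu$ be sufficiently large. Let $\varphi$ be a CNF formula with at most $\nu$ variables and at most $\nu^c$ clauses, each with at most $b:=\lceil\nu^{1/3}\rceil$ literals. Let $M,N\le2^{\nu}$ be positive integers with $M^kN^d\ge2^\nu$. In time $2^{\Oh(\nu^{2/3})}$ we can compute an instance of Periodic Test Avoidance with parameters $M$, $N$, and $D=2^{\Oh(\nu^{2/3})}$ that is a YES-instance if $\varphi$ is satisfiable and a NO-instance otherwise.
\end{lem}

The third step is our main technical contribution, and Section~\ref{sec:geometry} is devoted to it.

\begin{lem}\label{lem:geometry}
Given an instance of Periodic Test Avoidance, we can construct sets $A,B\subset\RR^d$ with $|A|=\Oh(D^4M)$ and $|B|=\Oh(D^2N)$ and a number $\gamma\in(0,1)$ such that the following holds.
\begin{enumerate}
\item For a YES-instance, some rigid motion $g$ satisfies $\dH(g(A),B)\le1-\gamma$.
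\item For a NO-instance, every isometry $g$ satisfies $\ddH(g(A),B)>1+\gamma$.
\end{enumerate}
The number $1/\gamma$ and the absolute values of all coordinates are at most $(DMN)^{\Oh(1)}$. Each coordinate can be computed to any inverse-polynomial precision in polylogarithmic time.
\end{lem}

These lemmas yield our theorems as follows.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that one of the variants can be decided in time $\Oh((m^kn^d)^{1-\eps})$, where without loss of generality $\eps\le1/2$. Let $\varphi$ have $\nu$ variables and at most $\nu^c$ clauses. Lemma~\ref{lem:width} with $b=\lceil\nu^{1/3}\rceil$ replaces $\varphi$ by $2^{o(\nu)}$ formulas with short clauses. Set
\[ M:=\lceil2^{\nu/(k+\alpha d)}\rceil, \qquad N:=\lceil M^\alpha\rceil. \]
Then $2^\nu\le M^kN^d=\Oh(2^\nu)$ and $M,N=\Oh(2^{\nu/2})$. For each of the formulas, Lemmas~\ref{lem:crt} and~\ref{lem:geometry} give sets with $|A|\le M2^{o(\nu)}$ and $|B|\le N2^{o(\nu)}$.

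Next we round and pad these sets. Let $m:=\max\{M,|A|,\lceil|B|^{1/\alpha}\rceil\}=M2^{o(\nu)}$ and $n:=\lceil m^\alpha\rceil\ge|B|$. Choose an integer $U=m^{\Oh(1)}$ such that every ball of radius $\gamma/3$ contains at least $m+n$ points of the grid $U^{-1}\ZZ^d$. Replace each point of $A$ and $B$ by a grid point within distance $\gamma/3$, and add further such grid points until the sizes are exactly $m$ and $n$. For every isometry, this changes both Hausdorff distances by at most $2\gamma/3$.

After scaling by $U$, all coordinates are integers with $\Oh(\log m)$ bits. By Lemma~\ref{lem:geometry}, the formula is satisfiable if and only if the optimal distance is at most $U$. This is true for the directed and the undirected distance, with or without reflections.

Each instance is built in time $2^{\nu/2+o(\nu)}$ and solved in time $2^{(1-\eps)\nu+o(\nu)}$. In total we decide $\varphi$ in time $\Oh(2^{(1-\eps/2)\nu})$. As this works for every $c$, it contradicts the CNF-SAT Hypothesis.
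\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For $d=2$ we have $k=3$, which gives the directed bound. The undirected problem is symmetric in $A$ and $B$, because $\dH(g(A),B)=\dH(g^{-1}(B),A)$. We may thus assume $\alpha\le1$, in which case $m^2n^2(m+n)=\Theta(m^3n^2)$.
\end{proof}

\subsection{Reducing the Clause Width}\label{sec:width}

We prove Lemma~\ref{lem:width}. We may assume that no clause contains a variable twice. As long as some clause has more than $b$ literals, pick its first $b$ literals and branch into two cases:
\begin{enumerate}[label=(\alph*)]
\item replace the clause by the disjunction of these $b$ literals;
\item set all these $b$ literals to false and simplify the formula.
\end{enumerate}
The formula is satisfiable if and only if one of the two branches is. We output the leaves of the branching tree.

Step (a) shortens a long clause for good, so it occurs at most $\mu$ times on any root-to-leaf path. Step (b) removes $b$ variables, so it occurs at most $\nu/b$ times. A leaf is determined by the positions of the (b)-steps on its path, which has length at most $\mu+\nu$. Hence there are at most $(\mu+\nu+1)^{\nu/b}$ leaves. \qed

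\subsection{From Clauses to Tests}\label{sec:crt}

We prove Lemma~\ref{lem:crt}.

\paragraph{Basis forms.}
We use the following $k$ linear forms on twists.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The $d$ \emph{long} forms are $X_p$ for $p\in\{0,e_1,\dots,e_{d-1}\}$. They are the values of the probes $(p,1,0)$.
\item The $k-d$ \emph{short} forms are $y_i$ for $1\le i\le d-1$ and $y_i+\Omega_{ii'}$ for $1\le i<i'\le d-1$. They are the values of the probes $(0,0,e_i)$ and $(e_{i'},0,e_i)$.
\end{itemize}
Every entry of $x$ is a long form or a difference of two long forms. Every nonzero entry of $y$ and $\Omega$ is a short form or a difference of two short forms. In particular, any choice of integer values for the $k$ forms is attained by exactly one twist, and this twist is integral.

\paragraph{Encoding assignments.}
Distribute the variables among the forms so that a long form owns at most $\lceil\log_2(MN)\rceil$ of them and a short form at most $\lceil\log_2M\rceil$. This is possible because $(MN)^dM^{k-d}\ge2^\nu$. Split the variables of each form into as few \emph{blocks} of size at most $b$ as possible. There are at most $\nu/b+k$ blocks in total. The interval $(2^b,2^{b+1})$ contains $\Omega(2^b/b)$ primes, so each block $\beta$ can be given its own prime $\pi_\beta$ from this interval. Let $f_\beta$ be the form that owns $\beta$.

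An integer twist $w$ \emph{encodes} the assignment in which the variables of each block $\beta$ are the lowest bits of $f_\beta(w)\bmod\pi_\beta$. If a form owns $\nu'$ variables, then the product of its primes is at most
\[ 2^{(b+1)(\nu'/b+1)}\le2^{\nu'}H, \qquad\text{where } H:=2^{\nu/b+b+1}. \]
By the Chinese remainder theorem, every assignment is therefore encoded by a twist whose long forms lie in $[0,2HMN]$ and whose short forms lie in $[0,2HM]$. The same bounds apply to the absolute values of the entries of $x$ and of $(y,\Omega)$, respectively.

\paragraph{The probe of a clause.}
Consider a clause, and let $q$ be the product of the primes of the blocks that it meets. Then $q\le\bar q:=2^{(b+1)b}$. By the Chinese remainder theorem, there is a probe $(p,a,v)$ with all entries in $\{1,\dots,q\}$ that is entrywise congruent modulo $\pi_\beta$ to the probe of $f_\beta$, for each of these blocks $\beta$.

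The value $\ell(w)$ is a polynomial with integer coefficients in the entries of the probe and the twist. Hence $\ell(w)\equiv f_\beta(w)\pmod{\pi_\beta}$ for all integer twists $w$. It follows that $\ell(w)\bmod q$ determines whether the encoded assignment satisfies the clause. We call a residue modulo $q$ \emph{bad} if it does not.

\paragraph{The tests.}
Let $K:=2d^2\bar q^2+1$. We create two kinds of tests.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item \emph{Grid tests:} for each unit probe and each $r\in\{1,\dots,K-1\}$, a test with modulus $K$ and residue $r$.
\item \emph{Clause tests:} for each clause, each of its bad residues $r$, and each integer $t$ with $|t|<K$, a test with the probe of the clause, modulus $Kq$, and residue $(Kr+t)\bmod Kq$.
\end{itemize}
The number of tests, all numbers in them, and $2HK$ are bounded by $2^{\Oh(\nu^{2/3})}$. We choose $D=2^{\Oh(\nu^{2/3})}$ large enough to meet the bounds in the problem definition and to satisfy $D\ge2HK$.

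\paragraph{Correctness.}
Suppose that $\varphi$ is satisfiable. Let $w'$ encode a satisfying assignment within the above bounds. Then $Kw'$ is small enough for the YES case and passes all grid tests. Failing a clause test would mean $K\ell(w')\equiv Kr+t\pmod{Kq}$. This forces $t=0$ and $\ell(w')\equiv r\pmod q$, which is impossible because $r$ is bad.

Now suppose that $\varphi$ is unsatisfiable, and let $w$ be a real twist that passes all grid tests. Then the value of every unit probe is within $1/2$ of $K\ZZ$. Every short form is such a value. The long form $X_p$ is the difference of the values of $(p,1,e_1)$ and $(p,0,e_1)$. Thus all basis forms are within $1$ of $K\ZZ$, and there is an integer twist $w'$ such that all entries of $w-Kw'$ have absolute value at most $2$.

The assignment encoded by $w'$ violates some clause. For the probe of this clause, $\ell(w')$ is congruent modulo $q$ to a bad residue $r$, and
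\[ |\ell(w)-K\ell(w')|\le2(a+|v|_1)(1+|p|_1)\le2d^2q^2\le K-1. \]
Let $t$ be an integer nearest to $\ell(w)-K\ell(w')$. Then $|t|<K$, and $w$ fails the clause test for $r$ and $t$. \qed

\section{From Periodic Tests to Point Sets}\label{sec:geometry}

In this section we prove Lemma~\ref{lem:geometry}. We use the following gadgets.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The \emph{frame gadget} forces the twist to split into integral coarse digits and bounded fine digits.
\item A \emph{test gadget} checks one test on these digits.
\item The \emph{anchor gadget} forces the isometry to be close to the identity, so that it acts like a twist.
\end{itemize}
We first analyze the frame and test gadgets in an idealized model with parabolas in place of spheres (Section~\ref{sec:layers}). We then turn them into points and unit balls (Section~\ref{sec:balls}) and assemble the final sets (Section~\ref{sec:final}).

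\subsection{Gadgets in the Idealized Model}\label{sec:layers}

Define the range $Z$ of the fine digits, a curvature $\kappa$, and the spacing $L$ of the passages by
\[ Z:=DM, \qquad \kappa:=\frac1{8D^3Z^2}, \qquad L:=\frac{3D}{\kappa}=24D^4Z^2. \]

\paragraph{Layers.}
A \emph{layer} consists of a probe $(p,a,v)$ with $v\ne0$, a set of \emph{markers} $t\in\RR$, and a set of \emph{caps} $(\sigma,j,h)\in\{+1,-1\}\times\ZZ\times\RR$. Markers will become points of $A$, and caps will become balls around points of $B$. Under a twist $w$, the \emph{excess} of marker $t$ over cap $(\sigma,j,h)$ is
\begin{equation}\label{eq:exc}
\exc:=\kappa|v|\,\xi^2-\sigma\big(t+\ip{v}{Y_p(w)}+a\xi-h\big), \qquad\text{where } \xi:=X_p(w)-jL.
\end{equation}
Intuitively, the excess is negative when the marker lies inside a parabola at position $jL$ that opens upwards ($\sigma=+1$) or downwards ($\sigma=-1$). We say that a marker is
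\begin{itemize}[itemsep=1pt,topsep=3pt]
\item \emph{covered} if its excess over some cap of its layer is at most $-1/8$, and
\item \emph{exposed} if its excess over every cap of its layer is at least $1/8$.
\end{itemize}

\paragraph{Coarse and fine digits.}
A \emph{splitting} of a twist $w=(x,y,\Omega)$ is a decomposition $x=z+Lu$ with $u=(u_0,\dots,u_{d-1})\in\ZZ^d$. It defines the \emph{fine twist} $w^\circ:=(z,y,\Omega)$ and the \emph{folded twist} $w^*:=(z+Zu,y,\Omega)$. The geometry sees $w$, while the tests are applied to $w^*$. For a probe with lever $p$, let $j^*:=u_0+\sum_{i\ge1}p_iu_i$. Then
\begin{equation}\label{eq:split}
X_p(w)=j^*L+X_p(w^\circ), \qquad Y_p(w)=Y_p(w^\circ), \qquad \ell(w^*)=\ell(w^\circ)+aZj^*.
\end{equation}
In particular, for a cap with index $j^*$ we have $\xi=X_p(w^\circ)$ and
\begin{equation}\label{eq:own}
\exc=\kappa|v|\,X_p(w^\circ)^2-\sigma\big(t+\ell(w^\circ)-h\big).
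\end{equation}

We call a splitting \emph{canonical} if $|u_i|\le N$ for all $i$ and all entries of $w^\circ$ are integers of absolute value at most $Z$. We call it \emph{bounded} if all entries of $w^\circ$ have absolute value at most $24Z$. For a canonical splitting, every unit probe and every probe of a test satisfies
\begin{equation}\label{eq:canon}
|j^*|\le DN \qquad\text{and}\qquad \kappa|v|\,X_p(w^\circ)^2\le\kappa D(DZ)^2=\tfrac18.
\end{equation}

\paragraph{Frame Gadget.}
For each unit probe and each sign $\sigma$ we create one layer. It has the single marker $0$ and the caps $(\sigma,j,-5\sigma Z)$ for all integers $|j|\le DN$.

\begin{lem}\label{lem:frame}
Let $w$ be a twist.
\begin{enumerate}
\item If $w$ has a canonical splitting, then all markers of the frame gadget are covered.
\item If no marker of the frame gadget is exposed, then $w$ has a bounded splitting.
\end{enumerate}
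\end{lem}
\begin{proof}
For (i), note that every unit probe satisfies $|\ell(w^\circ)|\le4Z$. By \eqref{eq:own} and \eqref{eq:canon}, the excess over the cap with index $j^*$ is at most $\frac18+4Z-5Z\le-\frac18$.

For (ii), fix a unit probe $(p,a,v)$ and write $Y:=\ip{v}{Y_p(w)}$. Neither of its two markers is exposed. Hence there are integers $j_+,j_-$ such that $\xi_\pm:=X_p(w)-j_\pm L$ satisfy
\begin{equation}\label{eq:frame}
\kappa\xi_+^2-(Y+a\xi_+)<5Z+\tfrac18, \qquad \kappa\xi_-^2+(Y+a\xi_-)<5Z+\tfrac18.
\end{equation}
Let $\bar\xi:=\max\{|\xi_+|,|\xi_-|\}$. Adding the two inequalities and using $a\le1$ gives $\kappa\bar\xi^2-2\bar\xi<11Z$. If $\bar\xi\ge3/\kappa$, then the left side would be at least $\bar\xi\ge3/\kappa>11Z$. Therefore $\bar\xi<3/\kappa\le L/2$.

It follows that $j_+=j_-$ is the unique integer nearest to $X_p(w)/L$. This integer depends only on $p$. We denote it by $j_p$ and let $\xi_p:=X_p(w)-j_pL$. Now \eqref{eq:frame} yields
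\[ |\ip{v}{Y_p(w)}+a\xi_p|\le6Z \qquad\text{for every unit probe } (p,a,v). \]
Taking $a=0$ shows that all entries of $Y_p(w)$ have absolute value at most $6Z$ for $p\in\{0,e_1,\dots,e_{d-1}\}$. So the entries of $y$ are bounded by $6Z$ and those of $\Omega$ by $12Z$. Taking $a=1$ then gives $|\xi_p|\le12Z$.

Finally, set $u_0:=j_0$ and $z_0:=\xi_0$, and for $i\ge1$ set $u_i:=j_{e_i}-j_0$ and $z_i:=\xi_{e_i}-\xi_0$. Then $x=z+Lu$ and $|z_i|\le24Z$ for all $i$.
\end{proof}

\paragraph{Test Gadget.}
For each test with probe $(p,a,v)$, modulus $q$, and residue $r$, we create one layer with this probe. For $j\in\ZZ$ let
\[ h_j:=(r-aZj)\bmod q. \]
The markers are all $t\in q\ZZ$ with $|t|\le50D^2Z$. The caps are $(\sigma,j,h_j+\frac34\sigma)$ for both signs $\sigma$ and all integers $|j|\le DN$. The two caps with index $j$ leave a passage of width $3/2$ around height $h_j$.

\begin{lem}\label{lem:test}
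Consider a test and a twist $w$ together with a splitting.
\begin{enumerate}
\item If the splitting is canonical and $w^*$ passes the test, then all markers of the layer are covered.
\item If the splitting is bounded and $w^*$ fails the test, then some marker of the layer is exposed.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\in q\ZZ$ let $\Delta_t:=t+\ell(w^\circ)-h_{j^*}$. By \eqref{eq:split} and the definition of $h_{j^*}$, these numbers range exactly over the set $\ell(w^*)-r+q\ZZ$. By \eqref{eq:own}, the excess of $t$ over the cap with sign $\sigma$ and index $j^*$ is
\begin{equation}\label{eq:passage}
\kappa|v|\,X_p(w^\circ)^2-\sigma\Delta_t+\tfrac34.
\end{equation}

In case (i), every $\Delta_t$ is a nonzero integer, and the caps with index $j^*$ exist by \eqref{eq:canon}. Choose $\sigma$ as the sign of $\Delta_t$. Then \eqref{eq:passage} is at most $\frac18-1+\frac34=-\frac18$.

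In case (ii), there is $t\in q\ZZ$ with $|\Delta_t|\le1/2$. Since the splitting is bounded, we have
\[ |X_p(w^\circ)|\le24DZ, \qquad |\ip{v}{Y_p(w)}|\le24D^2Z, \qquad |\ell(w^\circ)|\le48D^2Z. \]
Thus $|t|\le48D^2Z+D+\frac12\le50D^2Z$, so $t$ is a marker. By \eqref{eq:passage}, its excess over any cap with index $j^*$ is at least $1/4$.

It remains to consider a cap $(\sigma,j,h)$ with $j\ne j^*$. Here $|\xi|\ge L-24DZ\ge2D/\kappa$, and hence
\[ \kappa|v|\,\xi^2-a|\xi|\ge|\xi|\,(\kappa|\xi|-D)\ge2D^2/\kappa\ge128D^2Z. \]
The other terms in \eqref{eq:exc} have total absolute value at most $50D^2Z+24D^2Z+(D+1)\le76D^2Z$. So this excess is larger than $1/8$ as well.
\end{proof}

We summarize the properties of the idealized construction.

\begin{cor}\label{cor:ideal}
The frame and test gadgets consist of $\Oh(D)$ layers with $\Oh(D^4M)$ markers and $\Oh(D^2N)$ caps in total.
\begin{enumerate}
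\item For a YES-instance, there is a twist under which all markers are covered. The entries of its $x$ have absolute value at most $2LN$, and its other entries at most $Z$.
\item For a NO-instance, under every twist some marker is exposed.
\end{enumerate}
\end{cor}
\begin{proof}
The sizes follow from the definitions. For (i), let $(x^*,y,\Omega)$ be the twist promised by the YES case. Write $x^*=z+Zu$ with integers $0\le z_i<Z$ and $|u_i|\le N$. Then $w:=(z+Lu,y,\Omega)$ has a canonical splitting whose folded twist passes all tests. Now apply part (i) of Lemmas~\ref{lem:frame} and~\ref{lem:test}.

For (ii), suppose that no marker of the frame gadget is exposed. By Lemma~\ref{lem:frame}, the twist has a bounded splitting. Its folded twist fails some test, so Lemma~\ref{lem:test} provides an exposed marker.
\end{proof}

\subsection{From Caps to Unit Balls}\label{sec:balls}

We shrink the first coordinate by a factor $s$ and all other coordinates by a much smaller factor $\lambda$. At this scale a unit sphere looks like a parabola. Let
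\[ W:=10dDLN, \qquad s:=W^{-2}, \qquad \lambda:=\frac{s^2}{2\kappa}\le W^{-3}, \qquad \gamma:=\frac{\lambda}{100D}. \]
Note that $W\ge1000dD$.

Fix a layer with probe $(p,a,v)$. For a cap $(\sigma,j,h)$, put
\[ \hat X:=jL+\frac{\sigma a}{2\kappa|v|}, \qquad \hat h:=h-\frac{\sigma a^2}{4\kappa|v|}. \]
Completing the square in \eqref{eq:exc} gives
\begin{equation}\label{eq:square}
\exc=\kappa|v|\,\big(X_p(w)-\hat X\big)^2-\sigma\big(t+\ip{v}{Y_p(w)}-\hat h\big).
\end{equation}
We represent a marker $t$ by a point $P$, a cap by a \emph{center} $C$, and the effect of a twist by a \emph{shift}:
\[ P:=\Big(0,\ \lambda t\frac{v}{|v|^2}\Big), \qquad C:=\Big(s\hat X,\ \lambda\hat h\frac{v}{|v|^2}+\sigma\frac{v}{|v|}\Big), \qquad \mathrm{sh}_p(w):=\big(sX_p(w),\ \lambda Y_p(w)\big). \]
All our layers satisfy $|t|\le L$, $|\hat h|\le DL$, and $|\hat X|\le W$. Hence
\begin{equation}\label{eq:near}
|P|\le1/W \qquad\text{and}\qquad \big|C-(0,\sigma v/|v|)\big|\le2/W.
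\end{equation}

\begin{lem}\label{lem:balls}
Consider a marker and a cap of the same layer, represented by $P$ and $C$, and a twist $w$.
\begin{enumerate}
\item If $\exc\le-1/8$ and $w$ obeys the bounds of Corollary~\ref{cor:ideal}(i), then $|P+\mathrm{sh}_p(w)-C|\le1-6\gamma$.
\item If $\exc\ge1/8$, then $|P+\mathrm{sh}_p(w)-C|\ge1+10\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta:=Y_p(w)+(t-\hat h)v/|v|^2$, so that $\ip v\eta=t+\ip v{Y_p(w)}-\hat h$. Using $s^2=2\lambda\kappa$ and \eqref{eq:square}, we obtain the exact identity
\[ |P+\mathrm{sh}_p(w)-C|^2=s^2\big(X_p(w)-\hat X\big)^2+\Big|\lambda\eta-\sigma\frac v{|v|}\Big|^2=1+\frac{2\lambda}{|v|}\exc+\lambda^2|\eta|^2. \]
Recall that $|v|\le D$. In case (ii), the right side is at least $1+\lambda/(4D)=1+25\gamma\ge(1+10\gamma)^2$.

In case (i), we have $|\eta|\le dDZ+L+DL\le W$, and so $\lambda|\eta|^2\le1/W\le1/(8D)$. The right side is then at most $1-\lambda/(8D)\le1-12\gamma\le(1-6\gamma)^2$.
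\end{proof}

\subsection{Assembling the Point Sets}\label{sec:final}

Number the layers $1,\dots,I$, and set
\[ \Gamma:=20dI+2, \qquad R:=\lceil(D+\Gamma)/\gamma\rceil, \qquad G:=DR. \]

\paragraph{Final sets.}
If layer $i$ has probe $(p,a,v)$, then its \emph{origin} is $o_i:=(20d\,i,\ Rp)$. We add the following points.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item For each marker, we add $o_i+P$ to $A$.
\item For each cap, we add $o_i+C$ to $B$.
\item For each sign $\sigma$ that occurs among the caps of the layer, we add the \emph{guard} $o_i+(0,\sigma v/|v|)$ to $A$. Guards are needed only for the undirected distance.
\end{itemize}
By \eqref{eq:near}, all points of layer $i$ lie within distance $2$ of $o_i$. They therefore lie within distance $\Gamma$ of $(0,Rp)$, and within distance $G$ of $0$. The origins are at distance at least $20d$ from each other and from $0$.

\paragraph{Anchor Gadget.}
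To both $A$ and $B$ we add the $d+1$ \emph{anchors}
\[ c_0:=0, \qquad c_i:=\rho_ie_i \quad\text{with}\quad \rho_i:=10(10d+i)G \qquad (1\le i\le d). \]
This completes the construction. The sizes of $A$ and $B$ follow from Corollary~\ref{cor:ideal}. All parameters are polynomial in $D$, $M$, $N$, and each coordinate is given by a constant number of arithmetic operations and square roots. This proves the quantitative claims of Lemma~\ref{lem:geometry}.

\begin{lem}\label{lem:anchor}
If an isometry $g(P)=QP+\tau$ satisfies $\ddH(g(A),B)\le2$, then $|\tau|\le4\sqrt d$ and $\|Q-\mathrm{Id}\|\le1/G$.
\end{lem}
\begin{proof}
For $0\le i\le d$ choose $b_i\in B$ with $|g(c_i)-b_i|\le2$. For $i\ge1$, the distance $|b_i-b_0|$ differs from $\rho_i$ by at most $4$.

Call $B\setminus\{c_1,\dots,c_d\}$ the \emph{core}. It lies within distance $G$ of $0$, so two core points are at distance at most $2G<\rho_1-4$. Two distinct points among $c_1,\dots,c_d$ are at distance at least $\sqrt2\rho_1>\rho_d+4$. The distance from a core point to $c_{i'}$ is within $G$ of $\rho_{i'}$, and the numbers $\rho_{i'}$ are $10G$ apart. Hence, for each $i\ge1$, one of $b_0,b_i$ is $c_i$ and the other is a core point. Since $d\ge2$, the point $b_0$ must be in the core, and $b_i=c_i$ for all $i\ge1$.

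In particular, $|\tau|=|g(0)|\le G+2\le2G$. Moreover, $|\tau-c_i|$ differs from $|g(0)-g(c_i)|=\rho_i$ by at most $2$. Squaring gives $\big||\tau|^2-2\rho_i\tau_i\big|\le4\rho_i+4$, and therefore
\[ |\tau_i|\le\frac{|\tau|^2}{2\rho_i}+3\le\frac{|\tau|}{100d}+3. \]
Thus $|\tau|\le|\tau|/100+3\sqrt d$, which implies $|\tau|\le4\sqrt d$.

Finally, $\rho_i(Q-\mathrm{Id})e_i=g(c_i)-c_i-\tau$ has norm at most $6\sqrt d$. So every column of $Q-\mathrm{Id}$ has norm at most $6\sqrt d/(100dG)$, and $\|Q-\mathrm{Id}\|\le1/G$.
\end{proof}

\paragraph{Twists as motions.}
To a twist $w=(x,y,\Omega)$, with $x':=(x_1,\dots,x_{d-1})$, we associate a vector and a skew-symmetric matrix:
\[ \tau(w):=(sx_0,\ \lambda y), \qquad T(w):=\begin{pmatrix}0&s\,x'^{\top}\\-s\,x'&\lambda\Omega\end{pmatrix}. \]
Every pair of a vector in $\RR^d$ and a skew-symmetric $d\times d$ matrix arises from exactly one twist. For every lever $p$ we have
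\begin{equation}\label{eq:shift}
\tau(w)+T(w)\,(0,p)=\mathrm{sh}_p(w).
\end{equation}

The next two lemmas are parts (i) and (ii) of Lemma~\ref{lem:geometry} and thus complete its proof.

\begin{lem}\label{lem:yes}
For a YES-instance, some rigid motion $g$ satisfies $\dH(g(A),B)\le1-\gamma$.
\end{lem}
\begin{proof}
Take the twist $w$ from Corollary~\ref{cor:ideal}(i), and write $T:=T(w)$ and $\tau:=\tau(w)$. The bounds on the entries of $w$ give $\|T\|\le2dsLN\le1/W$ and $|\tau|\le2/W$, as well as $|\mathrm{sh}_p(w)|\le2/W$ for the lever $p$ of every layer.

Since $T$ is skew-symmetric, $Q:=\exp(T/R)$ is a rotation. We let $g(P):=QP+\tau$. The matrix $E:=Q-\mathrm{Id}$ satisfies $\|E\|\le\|T\|/R\le1/R$ and $\|E-T/R\|\le1/R^2$.

A point of a layer with lever $p$ has the form $P=(0,Rp)+P'$ with $|P'|\le\Gamma$. By \eqref{eq:shift},
\[ \big|g(P)-P-\mathrm{sh}_p(w)\big|=\big|(E-T/R)(0,Rp)+EP'\big|\le\frac{|p|+\Gamma}{R}\le\gamma. \]
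We now check all points of both sets.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item Every marker is covered. By Lemma~\ref{lem:balls}(i), its point is mapped to within distance $1-5\gamma$ of $B$.
\item A guard moves by at most $2/W+\gamma\le3/W$. By \eqref{eq:near}, its image is within $5/W\le1/2$ of all centers of its layer that have its sign. This takes care of all guards and all centers.
\item An anchor moves by at most $|\tau|+\|T\|\rho_d/R\le(2+110dD)/W\le1/2$, and it belongs to both sets.
\end{itemize}
Hence $\dH(g(A),B)\le\max\{1-5\gamma,\,1/2\}\le1-\gamma$.
\end{proof}

\begin{lem}\label{lem:no}
For a NO-instance, every isometry $g$ satisfies $\ddH(g(A),B)>1+\gamma$.
\end{lem}
\begin{proof}
Suppose that $g(P)=QP+\tau$ satisfies $\ddH(g(A),B)\le1+\gamma$. By Lemma~\ref{lem:anchor}, we have $|\tau|\le4\sqrt d$, and $E:=Q-\mathrm{Id}$ has norm at most $1/G\le1/R$. So every point of a layer moves by at most $4\sqrt d+1\le5d$. Its image is at distance at least $20d-5d-4>2$ from all points of $B$ outside its own layer.

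Let $S:=(E-E^\top)/2$. From $Q^\top Q=\mathrm{Id}$ we get $E+E^\top=-E^\top E$, that is, $E=S-E^\top E/2$. Let $w$ be the twist with $\tau(w)=\tau$ and $T(w)=RS$. For a point $P=(0,Rp)+P'$ of a layer with lever $p$, equation \eqref{eq:shift} gives
\[ \big|g(P)-P-\mathrm{sh}_p(w)\big|=\big|-\tfrac12E^\top E\,(0,Rp)+EP'\big|\le\frac{|p|/2+\Gamma}{R}\le\gamma. \]

By Corollary~\ref{cor:ideal}(ii), some marker is exposed under $w$. By Lemma~\ref{lem:balls}(ii), $g$ maps its point to distance at least $1+9\gamma$ from every center of its layer. This image is therefore at distance more than $1+\gamma$ from all of $B$, a contradiction.
\end{proof}

\section{Conclusion}

We determined the complexity of the Hausdorff distance under rigid motions in the plane up to lower-order factors. Under the CNF-SAT Hypothesis, and hence under SETH, the running times $\tOh(m^3n^2)$ and $\tOh(m^2n^2(m+n))$ of Chew et al.\ are optimal. The two-digit encoding of~\cite{BKN19} thus extends to a distance measure without traversals, and to a transformation whose degrees of freedom carry different numbers of digits.

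Several questions remain. (1) What is the right exponent for $d\ge3$? Our bound is $m^kn^d$, while the arrangement of all $mn$ contact surfaces has $\Oh((mn)^k)$ cells. (2) Are there tight bounds for similarities and affine maps in the plane? Scaling would need a different anchor gadget. (3) Our instances have an inverse-polynomial gap, and we have not tried to optimize it. What is the best possible dependence on $\eps$ for a $(1+\eps)$-approximation?

\begin{thebibliography}{CIMY26}

\bibitem[ABGK26]{ABGK26}
S.~Angrick, K.~Buchin, G.~Gokaj, and M.~Künnemann.
Computing $L_\infty$ Hausdorff distances under translations: The interplay of dimensionality, symmetry and discreteness.
arXiv:2603.08890, 2026.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
Preprint, 2026.

\bibitem[BH01]{BH01}
G.~Barequet and S.~Har-Peled.
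Polygon containment and translational min-Hausdorff-distance between segment sets are 3SUM-hard.
\emph{Int. J. Comput. Geom. Appl.}, 11(4), 2001.

\bibitem[BKN19]{BKN19}
K.~Bringmann, M.~Künnemann, and A.~Nusser.
Fréchet distance under translation: Conditional hardness and an algorithm via offline dynamic grid reachability.
In \emph{Proc. SODA}, 2019. arXiv:1810.10982.

\bibitem[BN21]{BN21}
K.~Bringmann and A.~Nusser.
Translating Hausdorff is hard: Fine-grained lower bounds for Hausdorff distance under translation.
In \emph{Proc. SoCG}, 2021. arXiv:2101.07696.

\bibitem[CGH$^+$97]{CGH97}
L.~P. Chew, M.~T. Goodrich, D.~P. Huttenlocher, K.~Kedem, J.~M. Kleinberg, and D.~Kravets.
Geometric pattern matching under Euclidean motion.
\emph{Comput. Geom.}, 7:113--124, 1997. Preliminary version in \emph{Proc. CCCG}, 1993.

\bibitem[Cha23]{Cha23}
T.~M. Chan.
Minimum $L_\infty$ Hausdorff distance of point sets under translation: Generalizing Klee's measure problem.
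In \emph{Proc. SoCG}, 2023. arXiv:2303.09122.

\bibitem[CIMY26]{CIMY26}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu.
The 3-uniform hyperclique hypothesis is false.
arXiv:2611.06813, 2026.

\bibitem[CIP06]{CIP06}
C.~Calabro, R.~Impagliazzo, and R.~Paturi.
A duality between clause width and clause density for SAT.
In \emph{Proc. CCC}, 2006.

\bibitem[CK92]{CK92}
L.~P. Chew and K.~Kedem.
Improvements on geometric pattern matching problems.
In \emph{Proc. SWAT}, 1992.

\bibitem[Fis26a]{Fis26a}
N.~Fischer.
Beyond 3SUM-hardness for geometric problems.
arXiv:2610.32162, 2026.

\bibitem[Fis26b]{Fis26b}
N.~Fischer.
The hyperclique hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem[GMO99]{GMO99}
M.~T. Goodrich, J.~S.~B. Mitchell, and M.~W. Orletsky.
Approximate geometric pattern matching under rigid motions.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 21(4):371--379, 1999.

\bibitem[HKK92]{HKK92}
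D.~P. Huttenlocher, K.~Kedem, and J.~M. Kleinberg.
On dynamic Voronoi diagrams and the minimum Hausdorff distance for point sets under Euclidean motion in the plane.
In \emph{Proc. SoCG}, 1992.

\bibitem[HKR93]{HKR93}
D.~P. Huttenlocher, G.~A. Klanderman, and W.~J. Rucklidge.
Comparing images using the Hausdorff distance.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 15(9), 1993.

\bibitem[HKS93]{HKS93}
D.~P. Huttenlocher, K.~Kedem, and M.~Sharir.
The upper envelope of Voronoi surfaces and its applications.
\emph{Discrete Comput. Geom.}, 9, 1993.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[KN22]{KN22}
M.~Künnemann and A.~Nusser.
Polygon placement revisited: (Degree of freedom + 1)-SUM hardness and an improvement via offline dynamic rectangle union.
In \emph{Proc. SODA}, 2022. arXiv:2111.02544.

\bibitem[Ruc96]{Ruc96}
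W.~J. Rucklidge.
Lower bounds for the complexity of the graph of the Hausdorff distance as a function of transformation.
\emph{Discrete Comput. Geom.}, 16(2), 1996.

\bibitem[Sch05]{Sch05}
R.~Schuler.
An algorithm for the satisfiability problem of formulas in conjunctive normal form.
\emph{J. Algorithms}, 54(1), 2005.

\bibitem[SM73]{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{Proc. STOC}, 1973.

\end{thebibliography}

\end{document}
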